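\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{\mathbf{curl}}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Bounds for Elastic Scattering\\ by Traction-Free Convex Polygons and Cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of time harmonic elastic waves by a cavity whose wall is free of traction. Smooth cavities are known to trap Rayleigh surface waves, so that the solution operator obeys no bound polynomial in the frequency. We settle the corresponding question for convex polygons and straight cracks in the plane, where the answer turns out to be the opposite. For every such scatterer, and for all admissible Lam\'e constants, we prove the nontrapping estimate, which has the best possible dependence on the frequency. We deduce that a strip about the real axis is free of resonances at high frequency.

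The method comes from rough surface scattering. We represent the field by its angular spectrum in each half-plane that supports the cavity, bound the propagating part by the energy flux, and complete the a priori bound with a Rellich inequality at the corners.
\end{abstract}

\section{Introduction}

\subsection{Preamble}
Suppose that ultrasound is sent through a block of steel containing a void. Some of it is converted into Rayleigh waves, which cling to the wall of the void and run around it. If the wall is smooth, a Rayleigh wave of high frequency loses almost nothing on each circuit, and the void rings for a very long time. Does it still ring if it has corners, or if it is a crack? A corner may throw part of a surface wave into the bulk. But it also turns bulk waves into surface waves, and it sends diffracted waves back along the wall.

In mathematical terms, we are asking whether the solution obeys the same frequency-uniform bound as in free space. We shall prove that, in two dimensions, it does so for every convex polygon and every straight crack.

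\subsection{The mathematical description of the scattering problem}
The solid has unit density and Lam\'e constants with $\mu>0$ and $\lambda+\mu>0$. The stress due to a displacement $u:\R^2\to\mathbb{C}^2$ is $\sigma(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T)$. We put $c_p=\sqrt{\lambda+2\mu}$ and $c_s=\sqrt\mu<c_p$, so that
\[
\Delta^*u:=\dv\sigma(u)=c_p^2\nabla\dv u-c_s^2\Curl\curl u ,
\]
where $\curl u=\partial_1u_2-\partial_2u_1$ and $\Curl q=(\partial_2q,-\partial_1q)$. If $K$ is the cavity, $D=\R^2\setminus K$ and $g$ is a source of frequency $\omega$, then
\[
\Delta^*u+\omega^2u=g \text{ in } D,\qquad \sigma(u)\nu=0\text{ on }\partial D,
\]
and $u$ is outgoing. With $D_R:=D\cap B_R$, where $B_R$ is the disc of radius $R$ about the origin, the \emph{nontrapping estimate} is the bound
\begin{equation}\label{nt}
\|\nabla u\|_{L^2(D_R)}+\omega\|u\|_{L^2(D_R)}\le C\|g\|_{L^2(D_R)},
\end{equation}
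for sources supported in $B_R$, with $C$ independent of $\omega\ge\omega_0>0$.

\subsection{Literature review}
We look first at smooth cavities, for which the theory has mostly been developed in three dimensions. Taylor \cite{Taylor} showed that Rayleigh waves carry singularities along the boundary. Ikehata and Nakamura \cite{IN}, for the ball, and Kawashita \cite{Kawashita}, for general smooth obstacles, showed that the local energy does not decay uniformly. Stefanov and Vodev \cite{SV1,SV2} proved that every smooth obstacle in $\R^3$, convex or not, has resonances that approach the real axis faster than any power of the frequency. Hansen \cite{Hansen} constructed the corresponding quasimodes in anisotropic media. Thus \eqref{nt} fails, even when a power of $\omega$ is inserted on the right. In the plane, separation of variables shows the same for the disc. The positive result for smooth obstacles is that of Bellassoued \cite{Bell}, in which the constant grows exponentially with $\omega$.

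For boundaries with corners the literature concerns model problems. The scattering of a Rayleigh wave by a crack tip and by a wedge was computed by Freund \cite{Freund} and Gautesen \cite{Gautesen}, and Kamotski and Lebeau \cite{KL} proved existence and uniqueness for the traction-free wedge. For the scalar Helmholtz equation with Dirichlet or Neumann conditions, Baskin and Wunsch \cite{BW} proved \eqref{nt} outside nontrapping polygons. That equation has no surface waves, and their proof doubles the domain by reflection, which the traction condition does not allow. We know of no frequency-explicit bound on the real axis for a traction-free polygon, and of no traction-free cavity for which \eqref{nt} has been established.

Our approach is adapted from that of Chandler-Wilde and Monk \cite{CWM} to rough surface scattering, as developed in the thesis of Baden-Riess \cite{BR}. There the field above a plane is represented by its angular spectrum, the propagating part of this spectrum is bounded by the energy flux, and a Rellich identity then yields an a priori bound. Elschner and Hu \cite{EH} carried this over to rigid elastic surfaces. On a traction-free boundary the boundary term in the Rellich identity has no sign, and the flux gives no direct control of the Rayleigh waves, since they are evanescent. We therefore alter the argument in three ways:
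\newline 1) we use the angular spectrum in several half-planes, which together cover $D$;
\newline 2) we continue the spectrum analytically from its propagating part to its evanescent part, which, at a corner, reaches the Rayleigh waves;
\newline 3) we use the Rellich multiplier only about the corners, where it is tangent to the boundary.

Several of these ingredients have precedents. The covering by half-planes is that of the half-space matching method \cite{BFT}. Lemma \ref{vertex} is a quantitative relative of the Rellich theorem for conical domains in \cite{BFHT}. Lemma \ref{rellich} is in the spirit of the Putnam--Kato theory of positive commutators \cite{Kato}. Lemma \ref{layer} is an elastic analogue of the non-concentration estimates of Burq and Zuily \cite{BZ}. The argument by contradiction follows the pattern of \cite{Burq}.

\section{The boundary value problem and variational formulation}

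Throughout, $K\subset B_R$ is the convex hull of finitely many points of $\R^2$, and is not a single point. It is therefore a convex polygon or a segment. We regard a segment as having two vertices and two sides, namely its two faces. We use the same notation for spaces of scalar and of vector functions. On an open set $O$, which will be clear from the context, $(\cdot,\cdot)$ and $\|\cdot\|_2$ are the scalar product and norm of $L^2(O)$, and
\[
a(u,v):=\int_O\sigma(u):\nabla\bar v\,dx,\qquad \|u\|_{\omega,O}^2:=\int_O(|\nabla u|^2+\omega^2|u|^2)\,dx .
\]
A solution of $\Delta v+k^2v=0$ outside a compact set is \emph{radiating} if it satisfies the Sommerfeld condition. We then write
\[
\cF(v):=\lim_{r\to\infty}\int_{|x|=r}|v|^2\,ds .
\]

\medskip\noindent{\sc The Boundary Value Problem.} {\em Given $\omega>0$ and $g\in L^2(D)$ vanishing outside $B_R$, find $u$, belonging to $H^1(D_r)$ for every $r>R$, such that
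\begin{equation}\label{var}
a(u,v)-\omega^2(u,v)=-(g,v)
\end{equation}
for all $v\in H^1(D)$ of bounded support, and such that $\dv u$ and $\curl u$ are radiating, with wavenumbers $\omega/c_p$ and $\omega/c_s$ respectively.}

\begin{remark}\label{classical}
This problem has exactly one solution, and \eqref{nt} holds uniformly for $\omega$ in any compact subset of $(0,\infty)$. These classical facts (see e.g.\ \cite{Leis}) rest on Korn's inequality, the compactness of $H^1(D_r)\subset L^2(D_r)$ and Rellich's lemma. They apply also to the crack, for which $D_r$ is a finite union of Lipschitz domains.
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
For every $\omega_0>0$ there is a constant $C$, depending only on $K$, $R$, $\lambda$, $\mu$ and $\omega_0$, such that the solution of the boundary value problem satisfies
\[
\|u\|_{\omega,D_R}\le C\|g\|_2,\qquad \omega\ge\omega_0 .
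\]
\end{theorem}

\begin{remark}
The dependence on $\omega$ is optimal. To see this take $u=\psi(x)e^{i\omega x\cdot d/c_p}d$, with $|d|=1$ and $0\ne\psi\in C_0^\infty(D_R)$. Then $\|u\|_{\omega,D_R}\ge c\omega$ and $\|g\|_2\le C\omega$. Our proof does not give a value for the constant in Theorem \ref{main}, and it does not extend as it stands to curved sides or to three dimensions.
\end{remark}

We shall draw two consequences. The first covers general data, such as a prescribed traction.

\begin{corollary}\label{general}
Let the right hand side of \eqref{var} be replaced by $\mathcal G(v|_{D_R})$, where $\mathcal G$ is an anti-linear functional on $H^1(D_R)$ with norm $\|\mathcal G\|$ relative to $\|\cdot\|_{\omega,D_R}$. Then the problem has exactly one solution, and $\|u\|_{\omega,D_R}\le C\omega\|\mathcal G\|$ for $\omega\ge\omega_0$.
\end{corollary}

For the second, let $\Phi_k(x)=\frac i4H_0^{(1)}(k|x|)$ and, for $\Re\omega>0$, let
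\[
R_0(\omega)F:=-\big[c_s^{-2}\Phi_{\omega/c_s}I+\omega^{-2}\nabla\nabla^T(\Phi_{\omega/c_s}-\Phi_{\omega/c_p})\big]*F ,
\]
so that $(\Delta^*+\omega^2)R_0(\omega)F=F$. A solution of \eqref{var} with complex $\omega$ is \emph{outgoing} if it agrees outside some disc with $R_0(\omega)F$, for a compactly supported $F\in L^2$. We call $\omega$ a \emph{resonance} if there is a non-zero outgoing solution with $g=0$.

\begin{corollary}\label{strip}
For every $\omega_0>0$ there is an $\varepsilon_0>0$ such that no resonance satisfies $\Re\omega\ge\omega_0$ and $|\Im\omega|\le\varepsilon_0$. In this region every outgoing solution satisfies $\|u\|_{\Re\omega,D_R}\le C\|g\|_2$.
\end{corollary}

We end this section with some standard tools. For fixed $k>0$, for $r,\rho\ge1$, and for $G\in L^2$ supported in $B_r$, the estimates of Agmon and H\"ormander \cite{AH}, with interior regularity, give
\begin{gather}
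\|\Phi_k*G\|_{H^2(B_\rho)}\le C(r\rho)^{1/2}\|G\|_2,\qquad \cF(\nabla\Phi_k*G)\le Cr\|G\|_2^2,\label{AH1}\\
\Big\|\int_0^{2\pi}e^{ik(x_1\cos\theta+x_2\sin\theta)}f(\theta)\,d\theta\Big\|_{L^2(B_\rho)}\le C\rho^{1/2}\|f\|_{L^2(0,2\pi)} .\label{AH2}
\end{gather}
The next lemma applies to $D$, to its dilates, and to the sector that $D$ forms at any vertex.

\begin{lemma}
Let $O$ be a finite union of open half-planes, and let $\chi\in C_0^\infty(\R^2)$ be real. For $u,v\in H^1(O)$,
\begin{gather}
\|\nabla v\|_2^2\le C\,a(v,v),\label{korn}\\
a(u,\chi v)-a(\chi u,v)=\int_O\big[\sigma(u)\nabla\chi\cdot\bar v-u\cdot\sigma(\bar v)\nabla\chi\big]dx,\label{comm}\\
\|\nabla(\chi v)\|_2^2\le C\big(|a(v,\chi^2v)|+\||\nabla\chi|v\|_2^2\big).\label{cacc}
\end{gather}
Here $C$ depends only on $\lambda$, $\mu$ and the number of half-planes.
\end{lemma}
\begin{proof}
For \eqref{korn} we sum Korn's inequality \cite{Nitsche} over the half-planes. The product rule gives \eqref{comm}. It also gives $a(\chi v,\chi v)\le\Re a(v,\chi^2v)+C\||\nabla\chi|v\|_2^2$, from which \eqref{cacc} follows.
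\end{proof}

\section{The radiation condition in supporting half-planes}\label{s3}

From here to the end of Section \ref{s6} we fix the frequency at one and enlarge the scatterer instead. Thus $h$, which stands for $1/\omega$, runs through a sequence tending to zero, and
\[
K^h:=h^{-1}K,\qquad D^h:=h^{-1}D,\qquad D^h_r:=h^{-1}D_r .
\]
Functions may depend on $h$, but constants do not. A \emph{supporting frame} is a system of Cartesian coordinates $x=(t,y)$ with origin in $K^h$ and with $K^h\subset\{y\le0\}$. At each vertex there is a \emph{vertex frame}, in which $K^h\subset\{y\le-c_0|t|\}$ for some fixed $c_0\in(0,1/2]$.

In this section $k>0$ is fixed and $v$ is a radiating solution of $\Delta v+k^2v=0$ in $D^h$ such that
\begin{equation}\label{hyp}
\|v\|_{L^2(D^h_{2R})}\le C,\qquad \cF(v)=o(h).
\end{equation}
No boundary condition is imposed. If $\chi\in C_0^\infty(\R^2)$ equals one near $K^h$, then $(1-\chi)v=\Phi_k*Q$, where $Q=2\dv(v\nabla\chi)-v\Delta\chi$. Working in a supporting frame, we define the entire functions
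\[
f_\pm(\theta):=\int_{\R^2} e^{-ik(\pm t\cos\theta+y\sin\theta)}Q(x)\,dx .
\]
The asymptotics of $\Phi_k$ at infinity give
\begin{equation}\label{far}
\int_0^{2\pi}|f_\pm(\theta)|^2d\theta=8\pi k\,\cF(v)=o(h).
\end{equation}
The plane wave expansion of $\Phi_k$ gives the angular spectrum representation $v=v_0+v_++v_-$, valid in any half-plane $\{y>y_0\}$ that misses $\supp\chi$, where
\begin{equation}\label{asr}
\begin{split}
v_0&=\frac{i}{4\pi}\int_0^\pi e^{ik(t\cos\theta+y\sin\theta)}f_+(\theta)\,d\theta,\\
v_\pm&=\frac1{4\pi}\int_0^\infty e^{\pm ikt\cosh\tau-ky\sinh\tau}f_\pm(i\tau)\,d\tau .
\end{split}
\end{equation}
The propagating part $v_0$ is small by \eqref{far}. To reach the evanescent parts $v_\pm$ we need to estimate $f_\pm$ at complex angles $\theta=\alpha+i\beta$, with $\beta>0$, for which
\begin{equation}\label{expo}
|e^{-ik(\pm t\cos\theta+y\sin\theta)}|\le\exp\big(k\sinh\beta\,(y\cos\alpha+|t||\sin\alpha|)\big).
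\end{equation}

\begin{lemma}\label{cont}
Let $b,T>0$, and let $\varphi=\varphi_h$ be entire. Suppose that $|\varphi(z)|\le C(\Im z)^{-2}$ for $|\Re z|\le b$ and $0<\Im z\le2T$, and that $\int_{-b}^b|\varphi(s)|^2ds\to0$. Then $\int_0^T|\varphi(i\tau)|^2d\tau\to0$.
\end{lemma}
\begin{proof}
The function $\psi(z)=(z^2-b^2)^2\varphi(z)$ is uniformly bounded on the union $\Sigma$ of the top and the two vertical sides of the rectangle. Let $I_1$ and $I_0$ be the contributions of $\Sigma$ and of the base to the Cauchy integral of $\psi$. Then $I_0+I_1$ equals $\psi$ inside the rectangle and vanishes below it.

The functions $I_1$ are holomorphic and locally uniformly bounded on the connected set $\mathbb C\setminus\Sigma$, and $I_1=-I_0\to0$ in the lower half-plane. By Vitali's theorem $I_1\to0$ uniformly on the segment $[0,iT]$. Also
\[
|I_0(i\tau)|\le C\int_{-b}^b\frac{|\psi(s)|}{|s|+\tau}\,ds ,
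\]
so that $I_0(i\,\cdot)\to0$ in $L^2(0,\infty)$, by Hilbert's inequality. Since $|z^2-b^2|\ge b^2$ on the imaginary axis, the result follows.
\end{proof}

We fix $\chi_1\in C_0^\infty(B_{2R})$, equal to one on $B_R$, and let $\chi_1^h$ be its dilate, which is supported in $B_{2R/h}$. We also fix a smooth $\chi_2$ with $\chi_2(s)=1$ for $s\le1/4$ and $\chi_2(s)=0$ for $s\ge1/2$. The first application of Lemma \ref{cont} shows that $v$ is small outside a thin layer.

\begin{lemma}\label{bulk}
If \eqref{hyp} holds then, in a supporting frame and for all fixed $r,\eta>0$,
\[
\|v\|_{H^1(\{|x|<r/h,\ y>\eta h^{-1/2}\})}\to0 .
\]
\end{lemma}
\begin{proof}
By interior regularity it is enough to treat the $L^2$ norm. Put $\delta=\eta h^{-1/2}$ and $\chi=\chi_1^h\,\chi_2(y/\delta)$. Then $|\partial_t\chi|+|\Delta\chi|\le Ch$ and $|\partial_y\chi|\le Ch^{1/2}$, while $|t|\le3R/h$ and $y\le\delta/2$ on $\supp\chi$. In the definition of $f_\pm$ we move the divergence onto the exponential, and then use \eqref{expo} and the Cauchy--Schwarz inequality. For $|\alpha|\le1$ this gives
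\begin{equation}\label{fbound}
|f_\pm(\theta)|\le C\,\frac{h^{1/2}+|\sin\theta|}{(\sinh\beta)^{1/2}}\exp\big(k\sinh\beta\,(\delta/2+3R|\alpha|/h)\big).
\end{equation}
Let $\varphi_\pm(z)=h^{-1/4}f_\pm(h^{1/2}z)$. By \eqref{fbound}, $|\varphi_\pm(z)|\le C_T(\Im z)^{-1/2}$ for $|\Re z|\le1$ and $0<\Im z\le2T$. By \eqref{far}, $\int_{-1}^1|\varphi_\pm|^2\to0$. Lemma \ref{cont} therefore shows that, for each $T\ge1$,
\begin{equation}\label{low}
h^{-1}\int_0^{Th^{1/2}}|f_\pm(i\tau)|^2d\tau=\int_0^T|\varphi_\pm(is)|^2ds\to0 .
\end{equation}

The Laplace transform is bounded on $L^2(0,\infty)$. Applying this to \eqref{asr} for each $t$, with $\sinh\tau$ as the variable of integration, we get
\[
\int_{|t|<r/h}\int_\delta^\infty|v_\pm|^2dy\,dt\le Ch^{-1}\int_0^\infty e^{-2k\delta\sinh\tau}|f_\pm(i\tau)|^2d\tau .
\]
For $\tau\ge Th^{1/2}$, \eqref{fbound} gives $|f_\pm(i\tau)|^2\le C\sinh\tau\,e^{k\delta\sinh\tau}$. These $\tau$ thus contribute at most $C\int_T^\infty se^{-k\eta s}ds$ to the right hand side, with $C$ independent of $T$. Using \eqref{low}, and then letting $T\to\infty$, we see that $v_\pm\to0$ in the required norm. So does $v_0$, by \eqref{AH2} and \eqref{far}.
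\end{proof}

At a vertex the scatterer falls away from the supporting line at a linear rate. The continuation can then be carried to complex angles of order one.

\begin{lemma}\label{vertex}
Suppose that \eqref{hyp} holds and that, in a vertex frame,
\begin{equation}\label{morv}
\|v\|_{L^2(D^h_{2R}\cap\{|x|<\rho\})}\le C(h\rho)^{1/2},\qquad\rho\ge1 .
\end{equation}
Then $h^{-1/2}v\to0$ uniformly on $\{y\ge3\}$.
\end{lemma}
\begin{proof}
Take $\chi=\chi_1^h\,\chi_2(y+c_0\sqrt{1+t^2}-c_0)$. This equals one near $K^h$, its derivatives are uniformly bounded, and $y\le1-c_0|t|$ on its support. Hence $y+c_0|t|/2\le2-c_0|x|/4$ there. Let $\tan b=c_0/2$. For $|\alpha|\le b$ the right hand side of \eqref{expo} is at most $\exp(k\sinh\beta\,(2-c_0|x|/8))$ on $\supp\chi$. We again move the divergence onto the exponential, and we apply the Cauchy--Schwarz inequality and \eqref{morv} on dyadic annuli. The result is
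\begin{equation}\label{fb2}
|f_\pm(\theta)|\le Ch^{1/2}\cosh\beta\;e^{2k\sinh\beta}\big(1+(\sinh\beta)^{-3/2}\big),\qquad|\alpha|\le b .
\end{equation}
By \eqref{fb2} and \eqref{far}, Lemma \ref{cont} applies to $h^{-1/2}f_\pm$ for every $T\ge1$. For $y\ge3$ it now follows from \eqref{asr} that
\[
h^{-1/2}|v_\pm|\le o(1)+C\int_T^\infty\cosh\tau\;e^{-k\sinh\tau}d\tau ,
\]
and the last term is small when $T$ is large. Finally $h^{-1/2}v_0\to0$ uniformly, by \eqref{far}.
\end{proof}

\section{A Rellich inequality on a sector}\label{s4}

The aim of this section is to establish bounds of the form \eqref{morv}. If $O$ is a sector or a half-plane and $w\in H^1(O)$, we put
\[
N_h(w):=\|w\|_2+h^{-1}\sup_{0\ne z\in H^1(O)}\frac{|a(w,z)-(w,z)|}{\|z\|_{H^1(O)}} .
\]
Let $W$ be an open sector with vertex at the origin and angle in $(\pi,2\pi]$. By \eqref{korn} the form $a$ is closed on $H^1(W)$. Let $A\ge0$ be the associated self-adjoint operator, let $S=A^{1/2}$, and let $E(I)$ be the spectral projection of $S$ for a set $I$.

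The Rellich multiplier $x\cdot\nabla+1$ generates the dilations of $W$. We use it in the following integrated form, which requires no regularity at the vertex.

\begin{lemma}\label{rellich}
For $\kappa,s>0$, and for $v\in H^1(W)$ of bounded support,
\[
\|E((e^{-s}\kappa,\kappa])v\|_2^2\le2s\,\|v\|_2\,\|x\cdot\nabla v+v\|_2 .
\]
\end{lemma}
\begin{proof}
The operators $M_sv(x)=e^sv(e^sx)$ form a unitary group on $L^2(W)$. Since $a(M_sv,M_sv)=e^{2s}a(v,v)$, we have $M_s^{-1}SM_s=e^sS$. With $P=E((\kappa,\infty))$, the left hand side of the inequality therefore equals $\|PM_sv\|_2^2-\|Pv\|_2^2$. This is at most $2\|v\|_2\|M_sv-v\|_2$, and $\|M_sv-v\|_2\le s\|x\cdot\nabla v+v\|_2$.
\end{proof}

\begin{lemma}\label{morrey}
For $w\in H^1(W)$, $0<h\le1/4$ and $\rho\ge1$,
\[
\|w\|_{L^2(W\cap B_\rho)}\le C(h\rho)^{1/2}N_h(w).
\]
\end{lemma}
\begin{proof}
Choose $\chi\in C_0^\infty(B_{2\rho})$ with $0\le\chi\le1$, $\chi=1$ on $B_\rho$ and $|\nabla\chi|\le C$. Let $I=(e^{-h}\kappa,\kappa]$, where $\kappa\le2$, and let $m$ be the operator norm of $\chi E(I)$.

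Suppose that $z=E(I)z$ and $\|z\|_2=1$, and put $v=\chi^2z$. Since $Az$ is also in the range of $E(I)$, we have $\|\chi Az\|_2\le4m$. Hence, by \eqref{cacc},
\[
\|\nabla v\|_2^2\le C\big(|(Az,\chi^4z)|+\|\chi z\|_2^2\big)\le Cm^2 .
\]
Also $\|v\|_2\le m$. Lemma \ref{rellich} now gives
\[
\|\chi z\|_2^2=(z,v)\le\|E(I)v\|_2\le C(h\rho)^{1/2}m .
\]
Taking the supremum over $z$, we obtain $m\le C(h\rho)^{1/2}$.

Next, the choice $z=(S+1)^{-1}(S-1)w$ in the definition of $N_h$, together with \eqref{korn}, shows that $\|(S-1)w\|_2\le ChN_h(w)$. Let $w_j=E((e^{(j-1)h},e^{jh}])w$, for the integers $j$ with $|j|h\le\log2$. On the $j$th interval $|S-1|\ge c(|j|-1)h$. So, by the Cauchy--Schwarz inequality,
\[
\sum_j\|w_j\|_2\le C\Big(\sum_j(1+j^2)\|w_j\|_2^2\Big)^{1/2}\le CN_h(w).
\]
Off these intervals $|S-1|\ge1/2$, so that $\|w-\sum_jw_j\|_2\le ChN_h(w)$. The result follows on applying the bound for $m$ to each $w_j$.
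\end{proof}

\section{The traction-free half-plane}\label{s5}

Let $\HH=\{(t,y):y>0\}$. We show here that only Rayleigh waves can concentrate in the layer that Lemma \ref{bulk} leaves uncontrolled.

Under the unitary Fourier transform in $t$, with dual variable $\xi$, the stress and the form $a$ become $\sigma_\xi$ and $a_\xi$, acting on $z\in H^1(0,\infty)$. Let $A_\xi$ be the associated self-adjoint operator. We give $H^1(0,\infty)$ the norm $(\|z'\|_2^2+(1+\xi^2)\|z\|_2^2)^{1/2}$, and write $\|\cdot\|_*$ for the dual norm. By \eqref{korn},
\begin{equation}\label{kornxi}
a_\xi(z,z)\ge c(\|z'\|_2^2+\xi^2\|z\|_2^2).
\end{equation}

We shall need to solve $(A_\xi-1-ih)z=F$ explicitly, for $F\in L^2(0,\infty)$. For $j=p,s$ and $h\ge0$ let
\[
\zeta_j^2=(1+ih)c_j^{-2}-\xi^2,\qquad\Re\zeta_j\ge0,\quad\Im\zeta_j\ge0,
\]
and put $n_p^\pm=(\xi,\pm\zeta_p)^T$ and $n_s^\pm=(\pm\zeta_s,-\xi)^T$. Suppose that both $\Im\zeta_j$ are positive, and extend $F$ by zero. The solution $z^0\in H^2(\R)$ on the whole line is the convolution of $F$ with
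\begin{equation}\label{kernel}
\frac{i}{2(1+ih)}\sum_{j=p,s}\zeta_j^{-1}e^{i\zeta_j|y|}\,n_j^\pm(n_j^\pm)^T,\qquad\pm=\operatorname{sgn}y .
\end{equation}
For $y\le0$ it has the form $z^0=\sum_jA_jn_j^-e^{-i\zeta_jy}$, with scalar amplitudes $A_p$, $A_s$. On the half-line the solution is
\begin{equation}\label{solution}
z=z^0+\sum_{j=p,s}B_jn_j^+e^{i\zeta_jy}.
\end{equation}
Put $\Lambda=(1+ih)c_s^{-2}-2\xi^2$. At $y=0$ the tractions of the waves $n_p^\pm e^{\pm i\zeta_py}$ and $n_s^\pm e^{\pm i\zeta_sy}$ are $i\mu(\pm2\xi\zeta_p,\Lambda)^T$ and $i\mu(\Lambda,\mp2\xi\zeta_s)^T$. The boundary condition is thus a $2\times2$ system for $B_p$, $B_s$. Its determinant is a multiple of the Rayleigh function $\cR=\Lambda^2+4\xi^2\zeta_p\z_s$, and when $\cR\ne0$,
\begin{equation}\label{refl}
\begin{pmatrix}B_p\\B_s\end{pmatrix}=-\frac1\cR\begin{pmatrix}\Lambda^2-4\xi^2\zeta_p\zeta_s&4\xi\zeta_s\Lambda\\-4\xi\zeta_p\Lambda&\Lambda^2-4\xi^2\zeta_p\zeta_s\end{pmatrix}\begin{pmatrix}A_p\\A_s\end{pmatrix}.
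\end{equation}

Consider the real zeros of $\cR$ when $h=0$. For $|\xi|\le1/c_s$, inspection of the real and imaginary parts shows that there is none, unless $\lambda=0$ and $|\xi|=1/c_p$. For $|\xi|>1/c_s$ put $s=(c_s\xi)^{-2}$ and $\vartheta=c_s^2/c_p^2<1$. Then $\cR=0$ is equivalent to
\[
s^3-8s^2+8(3-2\vartheta)s-16(1-\vartheta)=0 .
\]
This cubic is concave on $[0,1]$, negative at $0$ and positive at $1$. So there is exactly one pair of zeros $\pm\xi_R$, with $\xi_R>1/c_s$.

At $\xi=\pm\xi_R$ and $h=0$, both $\Im\zeta_j$ are positive and the $2\times2$ system has rank one. Hence $A_\xi-1$ has closed range and a one-dimensional kernel, so that $1$ is a simple isolated eigenvalue of $A_\xi$. Let $r^\pm$ be a normalised eigenfunction. The \emph{Rayleigh waves} $V^\pm=e^{\pm i\xi_Rt}r^\pm(y)$ are traction-free solutions of $\Delta^*V+V=0$ in $\HH$, and they decay exponentially in $y$ together with their derivatives. We define the \emph{Rayleigh amplitudes} of $w\in H^1(\HH)$ by
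\[
J^\pm[w](t):=\int_0^\infty\big(\sigma(w)e_1\cdot\overline{V^\pm}-w\cdot\sigma(\overline{V^\pm})e_1\big)\,dy,
\]
where $e_1$ is the unit vector in the $t$ direction.

\begin{lemma}\label{layer}
There are $C,h_0>0$ such that, for $0<h\le h_0$, $\delta>0$ and $w\in H^1(\HH)$,
\[
\|w\|_{L^2(\{0<y<\delta\})}\le C(\delta^{1/2}h^{1/4}+h)N_h(w)+C\sum_\pm\|J^\pm[w]\|_{L^2(\R)} .
\]
\end{lemma}
\begin{proof}
Write $z=\hat w(\xi,\cdot)$ and $n(\xi)=\|z\|_2+h^{-1}\|(A_\xi-1)z\|_*$, so that $\int n^2d\xi\le2N_h(w)^2$. We divide the $\xi$ axis into three parts.

i) \emph{Large $\xi$.} By \eqref{kornxi} there is a $\xi_1$ such that $A_\xi-1$ is uniformly coercive for $|\xi|\ge\xi_1$. There $\|z\|_2\le Chn(\xi)$.

ii) \emph{$\xi$ near $\pm\xi_R$.} We treat the upper sign and write $r=r^+$. The Fourier transform of $e^{i\xi_Rt}J^+[w]$ is $\ell_\xi(z)$, where
\[
\ell_\xi(z)=\int_0^\infty\big(\sigma_\xi(z)e_1\cdot\bar r-z\cdot\overline{\sigma_{\xi_R}(r)}e_1\big)\,dy .
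\]
Direct differentiation shows that $\ell_{\xi_R}(r)=i\,\partial_\xi a_\xi(r,r)|_{\xi=\xi_R}$. By scaling, $r_s(y)=r(sy)$ is an eigenfunction of $A_{s\xi_R}$ with eigenvalue $s^2$, and so
\[
(a_{s\xi_R}-a_{\xi_R})(r_s,r)=(s^2-1)(r_s,r).
\]
Dividing by $s-1$ and letting $s\to1$, we find that $\ell_{\xi_R}(r)=2i/\xi_R\ne0$. As the eigenvalue $1$ is simple and isolated, it follows that
\[
\|z\|_{H^1}\le C\big(\|(A_\xi-1)z\|_*+|\ell_\xi(z)|\big),\qquad z\in H^1(0,\infty),
\]
at $\xi=\xi_R$. By continuity the same bound holds for $|\xi-\xi_R|\le\gamma$, for some $\gamma>0$. There $\|z\|_2\le C(hn(\xi)+|\ell_\xi(z)|)$.

iii) \emph{The remaining, bounded, set of $\xi$.} For small $h$ the coefficients in \eqref{refl} are uniformly bounded on this set. If $\lambda\ne0$ this is because $\cR$ is bounded away from zero. If $\lambda=0$ then $\Lambda=2\zeta_p^2$, so a factor $\zeta_p$ cancels from \eqref{refl}, and the remaining denominator $4(\zeta_p^3+\xi^2\zeta_s)$ is bounded away from zero.

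Since $\Im\zeta_j^2=h/c_j^2$, we have $|\zeta_j|\Im\zeta_j\ge ch$ and $|\zeta_j|\ge ch^{1/2}$. Each term of the kernel \eqref{kernel} thus has $L^2$ norm at most $Ch^{-3/4}$. So $\sup|z^0|$, the $|A_j|$ and the $|B_j|$ are all at most $Ch^{-3/4}\|F\|_2$. By \eqref{solution}, the operator $Z=(A_\xi-1-ih)^{-1}$ maps $L^2$ to $L^\infty$ with norm at most $Ch^{-3/4}$. The identity
\[
Z=(A_\xi+1)^{-1}+(2+ih)Z(A_\xi+1)^{-1}
\]
extends this bound to data measured in $\|\cdot\|_*$. As $\|(A_\xi-1-ih)z\|_*\le hn(\xi)$, we obtain $\sup|z|\le Ch^{1/4}n(\xi)$. Hence $\|z\|_{L^2(0,\delta)}\le C\delta^{1/2}h^{1/4}n(\xi)$.

The result follows from Plancherel's theorem.
\end{proof}

\section{Analysis of the variational problem at arbitrary frequency}\label{s6}

We now prove Theorem \ref{main}. Suppose that it is false. By Remark \ref{classical} there are then frequencies $\omega\to\infty$, and corresponding solutions, with $\|u\|_{\omega,D_{2R}}=1$ and $\|g\|_2\to0$. Put $h=1/\omega$, $U(x)=u(hx)$ and $G(x)=h^2g(hx)$. Then $G$ vanishes outside $B_{R/h}$,
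\begin{equation}\label{eqU}
a(U,v)-(U,v)=-(G,v)
\end{equation}
for all $v\in H^1(D^h)$ of bounded support, and
\begin{equation}\label{normU}
\|U\|_{H^1(D^h_{2R})}=1,\qquad\|G\|_2=o(h).
\end{equation}
In three lemmas we show that $U$ is small in the bulk, near the vertices, and along the sides.

Extend $G$ by zero and define
\[
p:=\dv U+c_p^{-2}\dv(\Phi_{1/c_p}*G),\qquad q:=\curl U+c_s^{-2}\curl(\Phi_{1/c_s}*G).
\]
These are radiating solutions of the homogeneous Helmholtz equation in $D^h$, with wavenumbers $1/c_p$ and $1/c_s$. By \eqref{AH1}, for either wavenumber $k$ and for discs centred at any $x_0\in K^h$,
\begin{equation}\label{free}
\|\Phi_k*G\|_{H^2(B_\rho(x_0))}=o((h\rho)^{1/2}),\quad\text{uniformly in }\rho\ge1 .
\end{equation}

\begin{lemma}\label{L1}
Both $p$ and $q$ satisfy \eqref{hyp}. In a supporting frame, for each $\eta>0$,
\[
\|U\|_{L^2(D^h_{3R}\cap\{y>\eta h^{-1/2}\})}\to0 .
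\]
\end{lemma}
\begin{proof}
We apply Green's formula in a large disc, take imaginary parts and let the radius tend to infinity. This gives the flux identity
\[
c_p^3\,\cF(\dv U)+c_s^3\,\cF(\curl U)=\Im(G,U)=o(h).
\]
With \eqref{AH1}, \eqref{normU} and \eqref{free}, this proves \eqref{hyp}. The equation $\Delta^*U+U=G$ may be written as
\[
U=-c_p^2\nabla p+c_s^2\Curl q+G+\nabla\dv(\Phi_{1/c_p}*G)-\Curl\curl(\Phi_{1/c_s}*G).
\]
The second claim now follows from Lemma \ref{bulk} and \eqref{free}.
\end{proof}

\begin{lemma}\label{L2}
Place the origin at a vertex of $K^h$, and let $W$ be the sector with which $D^h$ coincides near that vertex. Then
\begin{equation}\label{morU}
\|U\|_{H^1(D^h_{2R}\cap\{|x|<\rho\})}\le C(h\rho)^{1/2},\qquad\rho\ge1,
\end{equation}
and $h^{-1/2}U\to0$ weakly in $H^1(W\cap B_\rho)$ for each fixed $\rho$.
\end{lemma}
\begin{proof}
There is a fixed $r_0\in(0,R]$ such that $D^h$ and $W$ coincide in $|x|<r_0/h$. Let $\chi$ be supported in this disc, with $\chi=1$ for $|x|\le r_0/(2h)$ and $|\nabla\chi|\le Ch$. By \eqref{comm}, \eqref{eqU} and \eqref{normU}, we have $N_h(\chi U)\le C$. For $\rho\le r_0/(4h)$, the bound \eqref{morU} therefore follows from Lemma \ref{morrey} and \eqref{cacc}. For larger $\rho$ it follows from \eqref{normU}.

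By \eqref{morU} and \eqref{free}, $p$ and $q$ satisfy \eqref{morv}, so that Lemma \ref{vertex} applies to both. Also $h^{-1/2}U$ is bounded in each $H^1(W\cap B_\rho)$. Let $U_\infty$ be the weak limit of any subsequence. Then $\Delta^*U_\infty+U_\infty=0$ in $W$. By Lemma \ref{vertex} and \eqref{free}, $\dv U_\infty$ and $\curl U_\infty$ vanish in the half-plane $\{y>3\}$ of the vertex frame, and so $U_\infty$ vanishes there too. As $U_\infty$ is real-analytic and $W$ is connected, $U_\infty=0$.
\end{proof}

We next carry this smallness from a vertex along a whole side, using the fact that the Rayleigh amplitudes are conserved. Choose a supporting frame in which the side is $\{0\le t\le L/h,\ y=0\}$.

\begin{lemma}\label{L3}
For each $\varepsilon\in(0,L/2)$ there is a $C_\varepsilon$ such that, for all $\eta>0$,
\[
\limsup_{h\to0}\|U\|_{L^2(\{\varepsilon<ht<L-\varepsilon,\ 0<y<\eta h^{-1/2}\})}\le C_\varepsilon\eta^{1/2}.
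\]
\end{lemma}
\begin{proof}
Fix a real $\phi\in C_0^\infty(-R,R)$ equal to one near zero. Let $V$ be either of the Rayleigh waves $V^\pm$, and put
\[
J(t)=\int_0^\infty\phi(hy)\big(\sigma(U)e_1\cdot\bar V-U\cdot\sigma(\bar V)e_1\big)\,dy,\qquad0<t<L/h .
\]
Let $\psi\in C_0^\infty(0,L/h)$ be real, and set $\chi=\psi(t)\phi(hy)$. Then $\chi V$, extended by zero from $\HH$, belongs to $H^1(D^h)$. Since $a(\chi U,V)=(\chi U,V)$, equation \eqref{eqU} gives $a(U,\chi V)-a(\chi U,V)=-(G,\chi V)$. By \eqref{comm}, this says that
\[
J'(t)=\int_0^\infty\Big[\phi(hy)\,G\cdot\bar V+h\phi'(hy)\big(\sigma(U)e_2\cdot\bar V-U\cdot\sigma(\bar V)e_2\big)\Big]dy
\]
in the sense of distributions. As $V$ decays exponentially in $y$, we obtain
\[
\|J'\|_{L^1(0,L/h)}\le Ch^{-1/2}(\|G\|_2+e^{-c/h})=o(h^{1/2}).
\]
Next consider $h^{-1/2}\int_1^2J\,dt$. For fixed $M$, the part of this integral with $y<M$ tends to zero, by the weak convergence in Lemma \ref{L2}. By \eqref{morU}, the part with $y>M$ is at most $Ce^{-cM}$. Hence $\int_1^2J\,dt=o(h^{1/2})$. It follows that $\sup|J|=o(h^{1/2})$, and so
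\begin{equation}\label{Jsmall}
\|J\|_{L^2(0,L/h)}\to0 .
\end{equation}

Now fix a real $\psi_\varepsilon\in C_0^\infty(0,L)$ equal to one on $[\varepsilon,L-\varepsilon]$, and let $w=\psi_\varepsilon(ht)\phi(hy)U\in H^1(\HH)$. By \eqref{comm}, \eqref{eqU} and \eqref{normU}, we have $N_h(w)\le C_\varepsilon$. The amplitude of $w$ corresponding to $V$ differs from $\psi_\varepsilon(ht)J(t)$ by at most $C_\varepsilon h$ in $L^2(\R)$. Thus $J^\pm[w]\to0$ in $L^2(\R)$, by \eqref{Jsmall}. The result follows from Lemma \ref{layer} with $\delta=\eta h^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take one supporting frame along each side and one vertex frame at each vertex. The intersection of the corresponding half-planes $\{y\le0\}$ is $K^h$. Hence a point at which $y\le\eta h^{-1/2}$ in all of these frames is within $C\eta h^{-1/2}$ of $K^h$. For small $h$, therefore, $D^h_{3R}$ is covered by the sets in Lemma \ref{L1}, the discs of radius $2\varepsilon/h$ about the vertices, and the rectangles in Lemma \ref{L3} with $\eta$ replaced by $C\eta$. Combining Lemmas \ref{L1}, \ref{L2} and \ref{L3}, we obtain
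\[
\limsup_{h\to0}\|U\|_{L^2(D^h_{3R})}\le C\varepsilon^{1/2}+C_\varepsilon\eta^{1/2}.
\]
We let $\eta\to0$ and then $\varepsilon\to0$, and conclude that $\|U\|_{L^2(D^h_{3R})}\to0$. By \eqref{cacc} and \eqref{eqU}, it follows that $\|\nabla U\|_{L^2(D^h_{2R})}\to0$. This contradicts \eqref{normU}.
\end{proof}

\section{General data and complex frequencies}

We return to the original variables. The first proof is the reduction to $L^2$ data used in \cite{CWM} and \cite[Chapter 2]{BR}.

\begin{proof}[Proof of Corollary \ref{general}]
By \eqref{korn} and the Lax--Milgram lemma there is a $u_0\in H^1(D)$ such that
\[
a(u_0,v)+\omega^2(u_0,v)=\mathcal G(v|_{D_R}),\quad v\in H^1(D),\qquad\|u_0\|_{\omega,D}\le C\|\mathcal G\| .
\]
Let $\chi\in C_0^\infty(B_{2R})$ equal one near $\overline{B_R}$. Then $u$ solves the problem exactly when $u-\chi u_0$ solves the boundary value problem with source $g=-2\omega^2\chi u_0-[\Delta^*,\chi]u_0$. Since $\|g\|_2\le C\omega\|\mathcal G\|$, the result follows from Theorem \ref{main}, with $R$ replaced by $2R$.
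\end{proof}

The second proof adapts an argument of Vodev \cite{Vodev}. It uses the standard free-space estimate
\[
\|\Phi_k*F\|_{H^j(B_r)}\le C|k|^{j-1}\|F\|_2,\qquad j=0,1,2,
\]
for $F$ supported in $B_r$, which holds uniformly when $\Re k$ is bounded below by a positive constant and $\Im k$ is bounded.

\begin{proof}[Proof of Corollary \ref{strip}]
Let $\omega'=\Re\omega\ge\omega_0$ and $\varepsilon=|\Im\omega|\le\min(1,\omega_0)/4$. Choose $\chi_0,\chi\in C_0^\infty(B_{2R})$ with $\chi_0=1$ on $B_R$ and $\chi=1$ on $\supp\chi_0$. If $u$ is an outgoing solution then $(1-\chi)u=R_0(\omega)F$, where $F=-[\Delta^*,\chi]u$.

Put $e=(R_0(\omega')-R_0(\omega))F$. The free-space estimate and \eqref{cacc} give $\|R_0(z)F\|_{\omega',B_{2R}}\le C\|F\|_2$ for $|z-\omega'|\le\min(1,\omega_0)/2$. So, by Cauchy's formula,
\[
\|e\|_{\omega',B_{2R}}\le C\varepsilon\|F\|_2\le C\varepsilon\|u\|_{\omega',D_{2R}} .
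\]
The function $u'=u+(1-\chi_0)e$ equals $u$ near $K$ and equals $R_0(\omega')F$ outside $B_{2R}$. It solves the boundary value problem at the real frequency $\omega'$, with source
\[
g+(\omega'^2-\omega^2)\chi u-[\Delta^*,\chi_0]e .
\]
Theorem \ref{main}, with $R$ replaced by $2R$, now gives
\[
\|u\|_{\omega',D_{2R}}\le C\|g\|_2+C\varepsilon\|u\|_{\omega',D_{2R}} .
\]
For small $\varepsilon$ the last term is absorbed, which proves the bound. If $g=0$ then $u=0$ in $D_{2R}$. Hence $F=0$, and so $u=0$ everywhere.
\end{proof}

\end{document}
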